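\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOx}{\mathrm{FO}^{\mathrm{ext}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bx}{\mathcal{B}^{\mathrm{ext}}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Live}{\mathit{Live}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Zone}{\mathit{Zone}}
\newcommand{\Pres}{\mathit{Pres}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\Tags}{\mathit{Tags}}

\begin{document}

\title{Bounding quantifier blocks makes the dot-depth problem undecidable}
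\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The dot-depth problem asks whether a regular language has a first-order definition with a given number of quantifier blocks. We prove that it becomes undecidable when the sizes of some blocks are prescribed as well. For instance, no algorithm decides whether a regular language is definable with a prefix in $\exists^*\forall\exists\exists\forall^*\exists^*$, or with a prefix in $\exists\exists\exists\forall\exists\exists\forall^*\exists$. It follows that the finitely many minimal quantifier prefixes of a star-free language cannot be computed. We also consider the classical sublevels of concatenation hierarchies, in which products have bounded length. Separation is undecidable for them from level two on, already for the Boolean combinations of marked products of three piecewise testable languages. These undecidability results hold with the order alone, and persist when the successor and arbitrary group predicates are added.
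\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of algebraic automata theory is devoted to one question: how simple can the description of a given regular language be? Each notion of simplicity yields a class $\Cs$ of languages, and two decision problems. \emph{Membership} asks whether a regular language belongs to $\Cs$. \emph{Separation} asks whether some language of $\Cs$ contains a first regular language and avoids a second one.

For first-order logic on words, the usual measure is the number of alternating blocks of quantifiers. By a theorem of Thomas~\cite{Thomas82}, it corresponds to the dot-depth of Cohen and Brzozowski~\cite{CB71}, and more generally to the levels of concatenation hierarchies~\cite{PZgeneric}. Here, the answers have been positive. Level one was settled by Simon~\cite{Simon75} and Knast~\cite{Knast83}. Place and Zeitoun characterized this level for all bases built from group languages~\cite{PZgroup}, and decided dot-depths two and three~\cite{PZhigher,PZbpol}. A recent preprint~\cite{AllLevels} decides every level of the dot-depth hierarchy.

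Counting blocks discards most of the information in a quantifier prefix. The standard finer classification is by \emph{prefix classes}, such as $\exists^*\forall\forall\exists^*$, in which each block is either unbounded or of a fixed size. These classes organize the classical decision problem~\cite{BGG}, and their expressive power on graphs was compared by Rosen~\cite{Rosen05}. On words, the size of a block corresponds to the length of a concatenation. It is the parameter of Straubing's Sch\"utzenberger products~\cite{Straubing81}, of Thomas's games~\cite{Thomas84}, and of the refined hierarchies of Pin~\cite{Pin84} and Blanchet-Sadri~\cite{BS89,BS90}. When all blocks are bounded, there are finitely many languages and both problems are decidable. When none is bounded, we are back to dot-depth.

We show that decidability fails between these two extremes. Our main result is that membership is undecidable for the prefix classes
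\[
  \exists^*\,\forall^{j}\,\exists^{\ell}\,\underbrace{\forall^*\,\exists^*\cdots}_{m\text{ blocks}} \qquad\text{for all $j\geq 1$, $\ell\geq 2$ and $m\geq 2$.}
\]
Further unbounded blocks may be added in front. In the other direction, a single unbounded block suffices: membership is undecidable for $\exists\exists\exists\forall\exists\exists\forall^*\exists$. As a consequence, one cannot compute the minimal quantifier prefixes of a star-free language. Moreover, removing one quantifier from a block may increase the length of a sentence beyond every computable bound.

We obtain similar results for Boolean algebras. For all $n,k\geq 2$, separation is undecidable for the part of level $n$ generated by marked products with at most $k$ letters. Bounding the products at two consecutive levels yields varieties of star-free languages $\Cs$ such that membership is undecidable for $BPol(\Cs)$, the first level of the hierarchy with basis $\Cs$. Each undecidability theorem is proved at once for all the signatures considered in~\cite{PZgroup}. In particular, it holds in every group-based hierarchy, whatever the algorithmic properties of its basis.

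Classes of regular languages with undecidable membership were known before. Auinger and Steinberg~\cite{AS03} proved that the Sch\"utzenberger product does not preserve decidability, starting from pseudovarieties of groups designed for that purpose. The result closest to ours is due to Kuperberg~\cite{Kuperberg}: definability in \emph{positive} first-order logic over an ordered alphabet is undecidable. As in his proof, we relate the run of a machine to the winner of an Ehrenfeucht--Fra\"iss\'e game. Our restriction, however, concerns only the quantifiers of ordinary first-order sentences.

The reduction exploits the following phenomenon. We encode a configuration of a counter machine by $\ell$ marks, and a transition by the $2\ell$ marks of two configurations. The marks are hidden so that a block of $\ell$ quantifiers may demand a copy of either configuration, but not of the whole transition. A second bounded block forces a single set of configurations to be compared with several sets of transitions. Hence, this set must contain the entire run.

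\smallskip

Section~\ref{sec:prelims} sets up the logic and the games. Section~\ref{sec:code} presents the encoding. We apply it to prefix classes in Section~\ref{sec:prefix}, and to products of bounded length in Section~\ref{sec:products}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Words, logic and classes}

Alphabets are finite, and languages consist of nonempty words. In particular, the complement $K^c$ of a language over $A$ is taken in $A^+$. First-order formulas quantify over positions and use the order and the letter predicates. We identify formulas that are equivalent on nonempty words. A language \emph{separates} $K$ from $K'$ if it contains $K$ and is disjoint from $K'$.

We also consider the \emph{extended signature}, which is the largest one in~\cite{PZgroup}. It adds the successor, two constants $min$ and $max$ naming artificial endpoints, and a predicate $P_L$ for each language $L$ recognized by a finite group. The formula $P_L(x)$ states that the prefix strictly before $x$ belongs to $L$.

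\smallskip
\noindent
{\bf Prefix classes.} A \emph{prefix} is a word over $\{\exists,\forall\}$. A \emph{pattern} is a sequence of blocks $\exists^k$ or $\forall^k$, whose \emph{sizes} $k$ are positive integers or $*$. We regard $*$ as larger than every integer. An \emph{instance} of a pattern is a prefix obtained by replacing each $*$ by an integer. The \emph{dual} $\overline P$ of a pattern or prefix $P$ is obtained by exchanging $\exists$ and $\forall$. We write $\Sigma_m$ for the pattern $\exists^*\forall^*\cdots$ with $m$ blocks, and $\Pi_m$ for its dual.

A \emph{$P$-formula} is a prenex formula whose prefix is an instance of $P$ (dummy quantifiers are allowed). The \emph{prefix class} $\FO(P)$ consists of the languages defined by $P$-sentences. Our lower bounds apply to a larger class $\FOx(P)$. Its sentences use the extended signature and need not be prenex. We only require that negation be applied to atoms, and that for some instance $\pi$ of $P$, the quantifiers along each branch of the syntax tree form a subword of $\pi$. Thus, a statement about all classes between $\FO(P)$ and $\FOx(P)$ covers the signatures $(<,\mathbb P_{\Gs})$ and $(<,+1,\mathbb P_{\Gs})$ of~\cite{PZgroup}, for every class $\Gs$ of group languages.

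We shall often merge prefixes as follows. If the formulas $\theta_i$ are quantifier-free, mutually exclusive, and do not involve the variables quantified by $\pi$, then
\begin{equation}\label{eq:merge}
  \bigvee_i(\theta_i\wedge\pi\,\psi_i)\quad\text{is equivalent to}\quad\pi\bigvee_i(\theta_i\wedge\psi_i).
\end{equation}

\noindent
{\bf Products of bounded length.} For a sequence $\bar k$ of sizes, we define a set of formulas $\B(\bar k)$. If $\bar k$ is empty, it consists of the quantifier-free formulas. The set $\B(k,\bar k)$ consists of the Boolean combinations of formulas $\exists x_1\cdots\exists x_s\,\varphi$ with $s\leq k$ and $\varphi\in\B(\bar k)$. We use the same notation for the associated class of languages, and write $\Bx(\bar k)$ when the extended signature is allowed. We abbreviate a sequence of $n$ stars by $*^n$.

The class $\B(*^n)=\B\Sigma_n$ is level $n$ of the Straubing--Th\'erien hierarchy. It is classical~\cite{Thomas84} that, up to the empty word, $\B(k,\bar k)$ is the Boolean algebra generated by the products $L_0a_1L_1\cdots a_sL_s$ with $s\leq k$ and $L_0,\dots,L_s\in\B(\bar k)$. In particular, $\B(*,\bar k)=BPol(\B(\bar k))$. We use this fact only to interpret our results.

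\subsection{Games}\label{sec:games}

Fix a morphism $\eta:A^*\to G$ into a finite group, and let $\kappa=|G|$. A word $u$ is \emph{$\eta$-trivial} if $\eta(u)=1_G$. Every $\kappa$-th power is $\eta$-trivial.

Consider two words carrying the same set of pebbles. They \emph{match} if they have the same image under $\eta$ and the following data are the same in both: the letter under each pebble, the image under $\eta$ of the prefix before it, whether it is on the first or last position, and the order and successor relations between pebbles. We define $u\leq_\pi v$ by induction on the prefix $\pi$. If $\pi$ is empty, it means that $u$ and $v$ match. We have $u\leq_{\exists\pi}v$ if each placement of a new pebble in $u$ has an answer in $v$ after which $\leq_\pi$ holds. For $u\leq_{\forall\pi}v$, the pebble is placed in $v$ and answered in $u$.

Whenever we use games, we fix an integer $R$ that bounds the lengths of all prefixes involved, and we let
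\[
  N=(R+1)(2^{R+2}+1).
\]
We write $u\equiv v$ if Duplicator can ensure a match in the usual $R$-round game, where Spoiler chooses a side in each round. The next lemma collects standard properties of these games (see \emph{e.g.}~\cite{Thomas84}).

\begin{lemma}\label{lem:games}
  The following properties hold.
  \begin{enumerate}
    \item The relation $\leq_\pi$ is a preorder. It contains $\equiv$, and is contained in $\leq_{\pi'}$ for every subword $\pi'$ of $\pi$. Moreover, $u\leq_\pi v$ if and only if $v\leq_{\overline\pi}u$.
    \item The relations $\leq_\pi$ and $\equiv$ are compatible with the concatenation of pebbled words. On words without pebbles, $\equiv$ has finite index.
    \item If $u$ is $\eta$-trivial and $s,t\geq 2^{R+2}$, then $u^s\equiv u^t$.
    \item Let $\varphi$ be a formula of the extended signature, with negations on atoms only. Assume that $\eta$ recognizes its group languages, and that the quantifiers along each branch form a subword of $\pi$. If $u\leq_\pi v$ and $u$ satisfies $\varphi$, then so does $v$.
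  \end{enumerate}
\end{lemma}

The group predicates do not affect the usual proofs. For (2), one plays in each factor separately, which is possible since matching words have the same image. For (3), one plays on the linear orders formed by the copies of $u$ and keeps the offset inside each copy.

The following lemma is the game form of the inequality $s^{\omega+1}\leq s^\omega ts^\omega$ for polynomial closure~\cite{PW97,PZgeneric}.

\begin{lemma}\label{lem:absorb}
  Let $u$ and $v$ be $\eta$-trivial words such that $u\leq_\pi v$. Then $u^N\leq_{\exists^r\pi}u^Nvu^N$ and $v^Nuv^N\leq_{\forall^r\pi}v^N$.
\end{lemma}

\begin{proof}
  The two statements are dual, so we prove the first one. Given $r\leq R$ pebbles in $u^N$, write $u^N=u^au^su^b$, where $s\geq 2^{R+2}$ and the middle factor has no pebble. We copy the pebbles into the prefix $u^a$ and the suffix $u^b$ of $u^Nvu^N$. This suffices, since $u^s\equiv u^{N-a}uu^{N-b}\leq_\pi u^{N-a}vu^{N-b}$.
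\end{proof}

\begin{lemma}\label{lem:ideal}
  For every finite nonempty set $X$ of $\eta$-trivial words, there exists $H\in X^+$ such that $HwH\equiv H$ for all $w\in X^*$. We may require that every element of $X$ appear in the product $H$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:games}, the $\equiv$-classes of the words of $X^+$ form a finite aperiodic semigroup. Let $H$ represent an idempotent $e$ of its minimal ideal. The elements $ese$ form a group, which must be trivial. For the last assertion, replace $H$ by $HwH$, where $w$ is the product of all elements of $X$.
\end{proof}

We call such a word $H$ \emph{absorbing} for $X$. Finally, we say that a pair of languages $(K,K')$ is \emph{$P$-entangled} if for every $\eta$ and every instance $\pi$ of $P$, there are $\eta$-trivial words $u\in K$ and $v\in K'$ with $u\leq_\pi v$. In this case, no language of $\FOx(P)$ separates $K$ from $K'$. Indeed, a single morphism $\eta$ recognizes all group languages of a given sentence, so Lemma~\ref{lem:games}(4) applies.

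\subsection{Counter machines}\label{sec:machine}

We fix integers $j\geq1$ and $\ell\geq2$, and use deterministic machines with $\ell$ counters. Each state is accepting, rejecting or running. In a running state, the machine tests which counters are zero. Depending on the outcome, it changes state and adds $-1$, $0$ or $1$ to each counter, never going below zero. The other configurations have no successor. On input $n$, the run starts from $c_0=(q_0,n,0,\dots,0)$, where $q_0$ is a running state.

There exist disjoint recursively enumerable sets that no decidable set separates. Moreover, two counters suffice to simulate a Turing machine on a suitably encoded input~\cite{Minsky67}. Hence, we may fix a machine $\Ms$ such that
\begin{equation}\label{eq:insep}
  \text{no decidable set contains all rejected inputs and no accepted input.}
\end{equation}
By storing the number of steps modulo $j+1$ in the state, we assign to each state a \emph{phase} in $\{0,\dots,j\}$, which increases by one modulo $j+1$ at each step. In particular, consecutive configurations have different phases.

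A \emph{label} is a pair $(q,h)$, where $q$ is a state and $1\leq h\leq\ell$. An \emph{item} is a pair consisting of a label and a natural number. We identify the configuration $(q,v_1,\dots,v_\ell)$ with the set of the $\ell$ items $((q,h),v_h)$. If $c'$ is the successor of $c$, then their states differ. Therefore, $c$ and $c'$ are the only configurations contained in $c\cup c'$.

\section{Encoding configurations}\label{sec:code}

In this section, we fix $m\geq2$ and encode sets of configurations by words. The alphabet consists of the labels, of \emph{tag letters} $\tau_0,\dots,\tau_j$, of auxiliary letters $a_1,\dots,a_{m+1}$, and of three separators $\#$, $\$$ and $@$. Labels and tag letters are called \emph{base letters}. This alphabet does not depend on the input of $\Ms$.

\subsection{Preliminaries}

Let $\Theta$ be the pattern $\exists^*\forall$ if $m=2$, and $\Sigma_m$ if $m\geq3$. The $\Theta$-formulas are closed under conjunction and disjunction, and hence so are the $\overline\Theta$-formulas. Only the disjunction for $m=2$ needs an argument. The formula $(\forall y\,\varphi)\vee(\forall y\,\psi)$ is equivalent to
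\[
  \exists z\,\exists z'\,\forall y\ \big((z<z'\wedge\varphi)\vee(z'<z\wedge\psi)\vee(z=z'=y\wedge(\varphi\vee\psi))\big),
\]
whose last disjunct deals with words of length one.

When $m=2$, we call a formula \emph{basic} if both it and its negation are $\Theta$-formulas. When $m\geq3$, we call it \emph{basic} if it belongs to $\B(*^{m-1})$. In both cases, basic formulas are closed under Boolean operations, and each of them is a $\Theta$-formula as well as a $\overline\Theta$-formula. A formula that is basic for $m=2$ is basic for all $m$.

We now define properties $\mu_d(x)$ for $2\leq d\leq m+1$. The formula $\mu_2(x)$ states that $x$ carries a base letter $e$ and lies in a factor belonging to $a_2e^+a_2$. For $d\geq3$, the formula $\mu_d(x)$ states that $x$ carries a base letter and that
\[
  \forall y\ \big(\text{some $a_d$ lies between $x$ and $y$}\ \vee\ \neg\mu_{d-1}(y)\big).
\]

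\begin{lemma}\label{lem:mu}
  The formula $\mu_m$ is basic, and $\mu_{m+1}(x)$ has the form $\forall y\,\beta(x,y)$ with $\beta$ basic.
\end{lemma}

\begin{proof}
  Clearly, $\mu_2$ is an $\exists\exists\forall$-formula. It fails at a base letter $e$ exactly when, on one side, the nearest letter other than $e$ does not exist or differs from $a_2$. This is an $\exists^*\forall$-formula too. By induction, $\mu_d$ is then a $\Pi_{d-1}$-formula for all $d\geq3$. Both assertions follow.
\end{proof}

We hide these properties with a variant of the classical words witnessing that the dot-depth hierarchy is strict~\cite{BK78,Thomas84}. Fix game parameters as in Section~\ref{sec:games}, and an integer $r\geq\ell$. Let $\sigma_d$ be the instance of $\Sigma_d$ in which all blocks have size $r$. For a base letter $e$, we define words $g^0_d=g^0_d[e]$ and $g^1_d=g^1_d[e]$ by
\begin{align*}
  g^0_1&=(e^\kappa)^N, & g^1_1&=g^0_1\,a_1^\kappa\,g^0_1,\\
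  g^0_d&=(a_d^\kappa\,g^1_{d-1}\,a_d^\kappa)^N, & g^1_d&=g^0_d\,(a_d^\kappa\,g^0_{d-1}\,a_d^\kappa)\,g^0_d\qquad(d\geq2).
\end{align*}
These words are $\eta$-trivial. We call them \emph{gadgets}.

\begin{lemma}\label{lem:gadget}
  We have $g^0_d\leq_{\sigma_d}g^1_d$. Moreover, if $d\geq2$, then in any word, no position of a factor $g^0_d$ satisfies $\mu_d$, while each factor $g^1_d$ has a position satisfying $\mu_d$.
\end{lemma}

\begin{proof}
  The first assertion follows by induction from Lemma~\ref{lem:absorb}. For $d=1$, we use that $e^\kappa$ and $a_1^\kappa$ match. For $d\geq2$, we use $\sigma_d=\exists^r\,\overline{\sigma_{d-1}}$ and $g^1_{d-1}\leq_{\overline{\sigma_{d-1}}}g^0_{d-1}$.

  For the second assertion, each base letter of $g^0_d$ or $g^1_d$ lies in a copy of $g^0_{d-1}$ or $g^1_{d-1}$ enclosed between two letters $a_d$. It satisfies $\mu_d$ exactly when this is a copy of $g^0_{d-1}$. This holds by definition for $d=2$, and by induction for $d\geq3$. There is no such enclosed copy in $g^0_d$, and there is one in $g^1_d$.
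\end{proof}

\subsection{Occurrences and faults}

The following definitions apply to arbitrary words. A \emph{zone} is a maximal factor without $@$. A \emph{row} is a maximal factor containing neither $@$ nor $\$$. The \emph{height} of a position is the number of letters $\#$ before it in its row. A \emph{mark} is a position that carries a label and satisfies $\mu_m$. A \emph{tag} is a position that carries a tag letter and satisfies $\mu_{m+1}$.

An \emph{occurrence} of the configuration $(q,v_1,\dots,v_\ell)$ is a tuple $\bar y=(y_1,\dots,y_\ell)$ of marks in a common row, such that $y_h$ has label $(q,h)$ and height $v_h$. A \emph{fault of phase $i$} is an occurrence of a non-accepting configuration of phase $i$ with no occurrence of its successor in the same row. In particular, every occurrence of a rejecting configuration is a fault.

\begin{lemma}\label{lem:basic}
  The following properties are expressed by basic formulas.
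  \begin{itemize}
    \item $\Zone(x,y)$: no letter $@$ lies between $x$ and $y$.
    \item $\Occ_c(\bar y)$: the tuple $\bar y$ is an occurrence of a given configuration $c$.
    \item $\Live_i(\bar y)$: the tuple $\bar y$ is an occurrence of a non-accepting configuration of phase $i$.
    \item $\Succ(\bar y,\bar y')$: the tuples $\bar y$ and $\bar y'$ are occurrences, in a common row, of some configuration and of its successor.
  \end{itemize}
\end{lemma}

\begin{proof}
  The absence of given letters between two positions is basic, since it takes a single quantifier. For fixed $v$, both ``$x$ has height $v$'' and ``$x$ has height greater than $v$'' are $\exists^*\forall$-formulas: one guesses the relevant separators, and checks with one universal quantifier that there is no unwanted one. Hence, ``$x$ has height $v$'' is basic. The same argument applies to ``exactly $v$ letters $\#$ lie between $x$ and $y$''. Thus, for two positions of a row, we can state with a basic formula that their heights differ by $-1$, $0$ or $1$. The four properties are Boolean combinations of these formulas, of atoms and of $\mu_m$.
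\end{proof}

The next observation is all that we need for rejected inputs.

\begin{lemma}\label{lem:last}
  Assume that $\Ms$ rejects $n$, with run $c_0,\dots,c_T$. Consider a zone in which $c_0$ occurs, and let $t$ be the largest index such that $c_t$ occurs in it. Then this zone contains a fault whose phase is that of $c_t$.
\end{lemma}

\begin{proof}
  The configuration $c_t$ is not accepting. Either it has no successor, or its successor occurs nowhere in the zone.
\end{proof}

\subsection{Repairing a phase}

For accepted inputs, we build a single word in which the faults of any one phase can be removed without Spoiler noticing. This is the core of the paper.

\begin{proposition}\label{prop:repair}
  Assume that $\Ms$ accepts $n$. For all $\eta$ and $r\geq\ell$, there exist $\eta$-trivial words $W,F_0,\dots,F_j$, containing neither $@$ nor tag letters, such that $c_0$ occurs in each of them and, for every phase $i$,
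  \[
    \text{$F_i$ has no fault of phase $i$}\qquad\text{and}\qquad W\leq_{\forall^\ell\sigma_m}F_i .
  \]
\end{proposition}

\begin{proof}
  Let $c_0,\dots,c_T$ be the run, so that $T\geq1$. Let $D$ be its largest counter value. We only consider items $(\lambda,v)$ with $v\leq D$. For a set $S$ of items, let $C_v$ be the product, over all labels $\lambda$ in a fixed order, of $g^1_m[\lambda]$ if $(\lambda,v)\in S$ and of $g^0_m[\lambda]$ otherwise. We define
  \[
    u(S)=(C_0\,\#\,C_1\,\#\cdots\#\,C_D\,\$)^\kappa\qquad\text{and}\qquad[S]=u(\emptyset)^N\,u(S)\,u(\emptyset)^N .
  \]
  We call $[S]$ a \emph{tile}. Tiles are $\eta$-trivial. By Lemma~\ref{lem:gadget}, the configurations that occur in a row of $u(S)$ are exactly those contained in $S$. By Lemma~\ref{lem:games}(3), empty tiles may be erased:
  \begin{equation}\label{eq:empty}
    [\emptyset][S]\equiv[S]\equiv[S][\emptyset].
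  \end{equation}

  A set of items is \emph{harmless} if it has at most $\ell$ elements and is not a non-accepting configuration. Such a set contains no non-accepting configuration. Let $H$ be absorbing for the tiles of the harmless sets. We define products of tiles by descending induction:
  \[
    W_T=H,\qquad W_t=(W_{t+1}\,[c_t]\,W_{t+1})^N\quad\text{for $0\leq t<T$}.
  \]
  Each $W_t$ begins and ends with $H$, and satisfies $W_tW_t\equiv W_t$. We let $W=W_0$.

  Fix a phase $i$. We define $W'_t$ in the same way as $W_t$, except that $[c_t]$ is replaced by $[c_t\cup c_{t+1}]$ whenever $c_t$ has phase $i$. We call these replacements \emph{repairs}, and we let
  \[
    F_i=H\,(W'_0)^{\ell+1}\,H .
  \]
  Clearly, $c_0$ occurs in $W$ and $F_i$. In a repaired tile, $c_t$ occurs together with its successor, and $c_{t+1}$ does not have phase $i$. No other tile of $F_i$ contains a non-accepting configuration of phase $i$. Thus, $F_i$ has no fault of phase $i$.

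  It remains to prove the inequality. Place $\ell$ pebbles in $F_i$. An item of $S$ is \emph{touched} in a tile $[S]$ if a pebble lies in one of the gadgets $g^1_m$ that encode this item in this tile. A \emph{shrinking} of a product of tiles replaces each tile $[S]$ by a tile $[S']$, where $S'\subseteq S$ contains the touched items. This only turns some unpebbled gadgets $g^1_m$ into $g^0_m$, so the pebbles stay in place. By Lemma~\ref{lem:gadget}, every shrinking $F^\circ$ of $F_i$ satisfies $F^\circ\leq_{\sigma_m}F_i$ as pebbled words.

  We shall find a shrinking such that $F^\circ\equiv W$ when the pebbles are ignored. This concludes the proof. Indeed, playing $\ell$ rounds of the game for $\equiv$ transfers the pebbles from $F^\circ$ to $W$, after which $W\leq_{\sigma_m}F^\circ\leq_{\sigma_m}F_i$. There are two cases.

  \smallskip
  \noindent
  \emph{Case 1: in every tile, the set of touched items is harmless.} Some copy of $W'_0$ has no pebble. We shrink it to $W$ by undoing the repairs. In the other copies of $W'_0$, we shrink each tile to its touched items. We obtain $F^\circ=HwWw'H$, where $w$ and $w'$ are possibly empty products of harmless tiles. Since $W$ begins and ends with the absorbing word $H$, we get $F^\circ\equiv W$.

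  \smallskip
  \noindent
  \emph{Case 2: in some tile, the touched items form a non-accepting configuration $c$.} Since $c$ has $\ell$ items, all pebbles lie in this tile, which cannot belong to a copy of $H$. We claim that for every $t$, a copy of $W'_t$ containing the pebbled tile has a shrinking equivalent to $W_t$. Applying this for $t=0$ and undoing the other repairs yields $F^\circ\equiv HW^{\ell+1}H\equiv W$.

  We prove the claim by descending induction. It is vacuous for $t=T$. Let $t<T$. If the pebbled tile lies in a copy of $W'_{t+1}$, we apply induction to this copy and undo all other repairs. Otherwise, it is the central tile of one of the $N$ factors of $W'_t$. If $c=c_t$, we undo all repairs.

  The remaining possibility is that the tile is $[c_t\cup c_{t+1}]$ and $c=c_{t+1}$. As $c$ is not accepting, we have $t+1<T$. Hence, $W_{t+1}=w\,[c_{t+1}]\,w'$ for some products of tiles $w$ and $w'$. Consider the factor $W'_{t+1}[c_t\cup c_{t+1}]W'_{t+1}$ around the pebbled tile. Up to empty tiles, we may shrink its left part to $w$, its central tile to $[c_{t+1}]$ and its right part to $w'$. By~\eqref{eq:empty}, the result is equivalent to $W_{t+1}$. We undo all other repairs. Writing $X=W_{t+1}[c_t]W_{t+1}$, we obtain a word equivalent to $X^aW_{t+1}X^b$ with $a+b=N-1$. Since $W_{t+1}W_{t+1}\equiv W_{t+1}$, it is equivalent to $X^{N-1}\equiv X^N=W_t$.
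\end{proof}

\section{Prefix classes}\label{sec:prefix}

We now prove the main theorem. We first handle separation, and then obtain membership at the cost of one more block. In all statements, the alphabet is fixed once the pattern is.

\subsection{Separation}

\begin{theorem}\label{thm:sep}
  Let $j\geq1$, $\ell\geq2$ and $m\geq2$. Separation is undecidable for every class between $\FO(\exists^j\forall^\ell\Sigma_m)$ and $\FOx(\exists^j\forall^\ell\Sigma_m)$. When $m=2$, the former class may be replaced by $\FO(\exists^j\forall^\ell\exists^*\forall)$.
\end{theorem}

Given an input $n$, we define two languages. A zone is \emph{full} if $c_0$ occurs in it and it contains a tag for each of the letters $\tau_0,\dots,\tau_j$. It is an \emph{$i$-zone} if it contains a tag for each of these letters except $\tau_i$, and no tag for $\tau_i$. We let
\begin{align*}
  U_n&=\{w\mid\text{$w$ has a full zone}\},\\
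  E&=\{w\mid\text{for some $i$, an $i$-zone of $w$ contains a fault of phase $i$}\}.
\end{align*}
These languages are first-order definable, and automata for them can be computed from $n$. In view of~\eqref{eq:insep}, Theorem~\ref{thm:sep} follows from the next proposition, applied to the separation of $U_n$ from $(U_n\cup E)^c$.

\begin{proposition}\label{prop:sep}
  The following properties hold.
  \begin{enumerate}
    \item If $\Ms$ rejects $n$, there is an $\exists^j\forall^\ell\Theta$-sentence $\varphi$ whose language contains $U_n$ and is contained in $U_n\cup E$. When $m\geq3$, we also have $\varphi\in\B(j,\ell,*^{m-1})$.
    \item If $\Ms$ accepts $n$, the pair $(U_n\setminus E,\ (U_n\cup E)^c)$ is $\exists^j\forall^\ell\Sigma_m$-entangled.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume first that $\Ms$ rejects $n$, with run $c_0,\dots,c_T$. We define
  \begin{align*}
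    \Pres_t(x)&=\exists\bar z\ \big(\Occ_{c_t}(\bar z)\wedge\Zone(x,z_1)\big),\\
    \Last_i(x)&=\Pres_0(x)\wedge\forall\bar y\bigvee_{t\,:\,c_t\text{ has phase }i}\Big(\Pres_t(x)\wedge\bigwedge_{t<s\leq T}\neg\big(\Occ_{c_s}(\bar y)\wedge\Zone(x,y_1)\big)\Big).
  \end{align*}
  The formula $\Last_i(x)$ holds exactly when $c_0$ occurs in the zone of $x$ and the last configuration of the run that occurs there has phase $i$. For the ``only if'' direction, take for $\bar y$ an occurrence of this last configuration in the zone. By Lemma~\ref{lem:basic}, $\Last_i$ is a $\forall^\ell\Theta$-formula.

  Let $\theta_i(x_1,\dots,x_j)$ state that $x_1,\dots,x_j$ carry the tag letters other than $\tau_i$, listed by increasing index. These formulas are quantifier-free and mutually exclusive. Let $\Tags(\bar x)$ state that $x_1,\dots,x_j$ satisfy $\mu_{m+1}$ and lie in a common zone. By Lemma~\ref{lem:mu}, it consists of one universal quantifier followed by a basic formula. We define
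  \[
    \varphi=\exists\bar x\ \bigvee_i\big(\theta_i(\bar x)\wedge\Tags(\bar x)\wedge\Last_i(x_1)\big).
  \]
  Universal variables can be shared in a conjunction. Hence, $\varphi$ is an $\exists^j\forall^\ell\Theta$-sentence by~\eqref{eq:merge}. Moreover, $\Last_i$ is equivalent to a Boolean combination of the formulas $\Pres_t$. This gives $\varphi\in\B(j,\ell,*^{m-1})$ when $m\geq3$.

  A full zone satisfies $\Last_i$ for some $i$ and contains all tags. Thus, $\varphi$ holds on $U_n$. Conversely, assume that the $i$-th disjunct holds in some zone. If this zone has a tag for $\tau_i$, it is full. Otherwise, it is an $i$-zone, and it contains a fault of phase $i$ by Lemma~\ref{lem:last}. This proves the first assertion.

  \smallskip

  Assume now that $\Ms$ accepts $n$. Fix $\eta$ and $r\geq\ell$, and let $\rho=\forall^\ell\sigma_m$. Let $W,F_0,\dots,F_j$ be given by Proposition~\ref{prop:repair}. Write $J=\{0,\dots,j\}$. For $I\subseteq J$, let $G_I$ be the product, over $i\in J$, of $g^1_{m+1}[\tau_i]$ if $i\in I$ and of $g^0_{m+1}[\tau_i]$ otherwise. By Lemma~\ref{lem:gadget}, it has tags exactly for the letters $\tau_i$ with $i\in I$. Since $\rho$ is a subword of $\overline{\sigma_{m+1}}$, the same lemma yields
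  \begin{equation}\label{eq:untag}
    g^1_{m+1}[\tau_i]\leq_\rho g^0_{m+1}[\tau_i].
  \end{equation}

  Let $Z=G_JW@^\kappa$. We call \emph{companions} the words
  \[
    G_IW@^\kappa\quad\text{for $|I|<j$},\qquad\text{and}\qquad G_{J\setminus\{i\}}F_i@^\kappa\quad\text{for $i\in J$}.
  \]
  Let $V$ be absorbing for the set of companions. The zone of a companion is never full. If it is an $i$-zone, then it is built from $F_i$ and has no fault of phase $i$. On the other hand, the zone of $Z$ is full, so it is not an $i$-zone. Therefore, $VZV\in U_n\setminus E$ and $V\notin U_n\cup E$. Both words are $\eta$-trivial.

  We prove that $VZV\leq_{\exists^j\rho}V$. Place $j$ pebbles in $VZV$. Let $I$ be the set of indices $i$ such that the gadget $g^1_{m+1}[\tau_i]$ of $Z$ has a pebble. If $|I|<j$, we let $Z'=G_IW@^\kappa$. Otherwise, $I=J\setminus\{i\}$ for some $i$, and the factor $W$ of $Z$ has no pebble. In this case, we let $Z'=G_IF_i@^\kappa$. In both cases, only unpebbled factors are modified. By~\eqref{eq:untag} and Proposition~\ref{prop:repair}, we get $VZV\leq_\rho VZ'V$ as pebbled words. Finally, $Z'$ is a companion, so $VZ'V\equiv V$. This transfers the pebbles to $V$.
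\end{proof}

\subsection{Membership}

We are ready for the main result.

\begin{theorem}\label{thm:main}
  Let $j\geq1$, $\ell\geq2$ and $m\geq2$. Let $P$ be one of the following patterns:
  \begin{itemize}
    \item $\exists^a\forall^j\exists^\ell\,\Pi_m$, where $j+\ell\leq a\leq *$, or,
    \item $P_0\,\exists^a\forall^j\exists^\ell\,\Pi_m$, where $j+\ell+2\leq a\leq *$ and $P_0$ consists of alternating blocks of size at least two, the last of which is universal.
  \end{itemize}
  Then membership is undecidable for every class between $\FO(P)$ and $\FOx(P)$. When $m=2$, this remains true if $\Pi_2$ is replaced by $\forall^*\exists$. The same holds for the dual patterns.
\end{theorem}

Before giving the proof, we draw two consequences. Consider the prefixes of the prenex sentences that define a star-free language $L$. They form a decidable set, since each prefix admits finitely many sentences up to equivalence. This set is upward closed for the subword order. By Higman's lemma, it has finitely many minimal elements, which we call the \emph{minimal prefixes} of $L$.

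\begin{corollary}\label{cor:minimal}
  There is an alphabet over which the following statements hold.
  \begin{enumerate}
    \item No algorithm computes the list of the minimal prefixes of a given star-free language.
    \item There is no computable function $f$ such that every $\exists^3\forall^2\exists^2\forall^*\exists$-sentence of length $s$ that is equivalent to an $\exists^3\forall\exists^2\forall^*\exists$-sentence is equivalent to one of length at most $f(s)$.
  \end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:minimal}]
  We call a pair of patterns $(P,P')$ a \emph{gap} if there is a computable sequence of regular languages $K_n$, over a fixed alphabet, such that
  \begin{itemize}
    \item if $\Ms$ rejects $n$, then $K_n\in\FO(P)$, and,
    \item if $\Ms$ accepts $n$, then $(K_n,K_n^c)$ is $P'$-entangled.
  \end{itemize}
  By~\eqref{eq:insep}, every class between $\FO(P)$ and $\FOx(P')$ then has undecidable membership. Taking complements shows that $(\overline P,\overline{P'})$ is a gap as well. The argument rests on two lemmas.

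  \begin{lemma}\label{lem:gap}
    The languages $K_n=E\cup U_n^c$ witness that $(\exists^{j+\ell}\forall^j\exists^\ell\,\overline\Theta,\ \exists^*\forall^j\exists^\ell\,\Pi_m)$ is a gap.
  \end{lemma}

  \begin{proof}
    The language $E$ is defined by $\exists\bar x\,\exists\bar y\,\bigvee_i(\theta_i(\bar x)\wedge\psi_i)$, where
    \[
      \psi_i=\Tags(\bar x)\wedge\Zone(x_1,y_1)\wedge\Live_i(\bar y)\wedge\forall\bar y'\,\neg\Succ(\bar y,\bar y')\wedge\forall z\,\neg\big(\tau_i(z)\wedge\Zone(x_1,z)\wedge\mu_{m+1}(z)\big).
    \]
    The first four conjuncts are $\overline\Theta$-formulas. By Lemma~\ref{lem:mu}, the last one consists of the quantifiers $\forall\exists$ followed by a basic formula. Thus, $\psi_i$ is a $\forall\exists\overline\Theta$-formula.

    Assume that $\Ms$ rejects $n$, and let $\varphi$ be given by Proposition~\ref{prop:sep}. A word outside $E$ belongs to $U_n$ if and only if it satisfies $\varphi$. Moreover, $\theta_i\wedge\psi_i$ implies $x_1\neq y_1$, as these positions carry different letters. Hence, $K_n$ is defined by
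    \begin{equation}\label{eq:sentence}
      \exists\bar x\,\exists\bar y\ \Big((x_1=y_1\wedge\neg\varphi)\ \vee\ \bigvee_i\big(x_1\neq y_1\wedge\theta_i(\bar x)\wedge\psi_i\big)\Big).
    \end{equation}
    By~\eqref{eq:merge}, this is an $\exists^{j+\ell}\forall^j\exists^\ell\overline\Theta$-sentence.

    Assume that $\Ms$ accepts $n$. Fix $\eta$, an integer $r$ and an instance $\pi$ of $\forall^j\exists^\ell\Pi_m$. By Proposition~\ref{prop:sep} and duality, there are $\eta$-trivial words $u\in U_n\setminus E$ and $v\notin U_n\cup E$ such that $v\leq_\pi u$. Appending $@^\kappa$, we may assume that both end with $@$. Lemma~\ref{lem:absorb} gives $v^N\leq_{\exists^r\pi}v^Nuv^N$. The first word has no full zone, so it belongs to $K_n$. The second one belongs to $U_n\setminus E=K_n^c$.
  \end{proof}

  \begin{lemma}\label{lem:pad}
    Let $(P,P')$ be a gap such that $P$ ends with $\Theta$ or $\overline\Theta$. Then $(\exists^2P,\forall^*P')$ and $(\forall^2P,\exists^*P')$ are gaps.
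  \end{lemma}

  \begin{proof}
    By duality, it suffices to treat the first pair. Let the languages $K_n$ witness the given gap, and let $\bullet$ be a new letter. We define $K'_n$ as the set of words having a factor $\bullet w\bullet$ with $w\in K_n$.

    Assume that $K_n$ is defined by a $P$-sentence. To define $K'_n$, we quantify existentially over two letters $\bullet$ and relativize this sentence to the interval between them. The guards are quantifier-free, so the prefix is unchanged. We add that the interval is nonempty and contains no $\bullet$. This basic condition is absorbed by the final part $\Theta$ or $\overline\Theta$ of the pattern. Hence, $K'_n\in\FO(\exists^2P)$.

    Now let $u\in K_n$ and $v\in K_n^c$ be $\eta$-trivial words such that $u\leq_\pi v$. Let $u'=\bullet^\kappa u\,\bullet^\kappa$ and $v'=\bullet^\kappa v\,\bullet^\kappa$. Lemma~\ref{lem:absorb} gives $v'^Nu'v'^N\leq_{\forall^r\pi}v'^N$. The first word belongs to $K'_n$ and the second one does not.
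  \end{proof}

  The first case of the theorem follows from Lemma~\ref{lem:gap}. For the second one, let $d$ be the number of blocks of $P_0$. We apply Lemma~\ref{lem:pad} to this gap $d+1$ times, alternating its two forms and starting with the first. In the resulting gap, the first pattern consists of $d$ alternating blocks of size two followed by $\exists^{j+\ell+2}\forall^j\exists^\ell\overline\Theta$. The second one consists of $d+1$ alternating unbounded blocks followed by $\exists^*\forall^j\exists^\ell\Pi_m$. The pattern $P$ lies between them, which proves the theorem.

  We turn to the corollary. Let $j=1$, $\ell=m=2$ and $P=\exists^3\forall\exists^2\forall^*\exists$. The languages $K_n$ of Lemma~\ref{lem:gap} are star-free. Such a language belongs to $\FO(P)$ if and only if one of its minimal prefixes is a subword of an instance of $P$. This proves the first statement. For the second one, note that $U_n^c$ is defined by a $\forall^2\exists\overline\Theta$-sentence: for all letters $\tau_0$ and $\tau_1$ in a common zone, one of them fails $\mu_3$ or $c_0$ does not occur in this zone. We substitute this sentence for $\neg\varphi$ in~\eqref{eq:sentence}. This computes an $\exists^3\forall^2\exists^2\forall^*\exists$-sentence for $K_n$, whatever the behavior of $\Ms$. Given $f$, we could then decide whether $K_n\in\FO(P)$ by trying finitely many sentences, contradicting~\eqref{eq:insep}.
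\end{proof}

\section{Products of bounded length}\label{sec:products}

We now consider the Boolean algebras $\B(\bar k)$. Here, a single bounded block is enough to make separation undecidable.

\begin{theorem}\label{thm:sublevels}
  For all integers $m\geq2$ and $\ell\geq2$, separation is undecidable for every class between $\B(\ell,*^{m-1})$ and $\Bx(\ell,*^{m-1})$.
\end{theorem}

The smallest of these classes is $\B(2,*)$, which is generated by the marked products of at most three piecewise testable languages. The condition on $m$ is optimal, since $\B(\ell)$ is a finite class.

\begin{theorem}\label{thm:varieties}
  Let $j\geq1$, $\ell\geq2$ and $m\geq3$. Membership is undecidable for every class between $\B(j+\ell+2,j,\ell,*^{m-1})$ and $\Bx(*,j,\ell,*^{m-1})$. In particular, it is undecidable for $BPol(\B(j,\ell,*^{m-1}))$.
\end{theorem}

\subsection{Higher levels}

When $m\geq3$, the basic formulas are those of $\B(*^{m-1})$, and both theorems follow from the previous sections.

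\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
  Let $K'_n$ be the languages obtained by applying the construction of Lemma~\ref{lem:pad} once to those of Lemma~\ref{lem:gap}. Assume that $\Ms$ rejects $n$. The formula following $\exists\bar x\,\exists\bar y$ in~\eqref{eq:sentence} belongs to $\B(j,\ell,*^{m-1})$, and relativization preserves this set. Hence, $K'_n\in\B(j+\ell+2,j,\ell,*^{m-1})$.

  If $\Ms$ accepts $n$, then $K'_n\notin\FOx(\forall^*\exists^*\forall^j\exists^\ell\Pi_m)$. It remains to check that this class contains $\Bx(*,j,\ell,*^{m-1})$. Once negations are pushed to the atoms, a branch of a formula of $\Bx(j,\ell,*^{m-1})$ embeds into $Q_1^jQ_2^\ell$ followed by $m-1$ blocks, where $Q_1,Q_2\in\{\exists,\forall\}$. If $Q_1Q_2=\forall\exists$, it embeds into an instance of $\forall^j\exists^\ell\Pi_m$. In the three other cases, it embeds into an instance of $\exists^*\Pi_m$. The leading blocks $\forall^*\exists^*$ accommodate the outermost block, whichever its type.
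\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublevels} for $m\geq3$]
  Let $j=1$, so that there are two phases. Given an input $n$, let $L_i$ be the regular language of all words without $@$ in which $c_0$ occurs and which have no fault of phase $i$.

  Assume that $\Ms$ rejects $n$. By Lemma~\ref{lem:last}, the property ``the last configuration of the run that occurs in the word has phase $1$'' separates $L_0$ from $L_1$. It is a Boolean combination of the sentences $\exists\bar y\,\Occ_{c_t}(\bar y)$, so it belongs to $\B(\ell,*^{m-1})$.

  Assume that $\Ms$ accepts $n$, and consider a sentence of $\Bx(\ell,*^{m-1})$. For $r$ large enough, every branch of this sentence and of its negation embeds into $\forall^\ell\sigma_m$. Choose $\eta$ recognizing its group languages. By Proposition~\ref{prop:repair}, the sentence has the same truth value on $W$, $F_0$ and $F_1$. Since $F_0\in L_0$ and $F_1\in L_1$, it does not separate these languages. We conclude with~\eqref{eq:insep}.
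\end{proof}

\subsection{Level two}

When $m=2$, an occurrence has to be recognized by a formula of $\B(*)$. We modify the encoding so that this can be done by looking only between the $\ell$ positions of the occurrence.

\begin{proof}[Proof of Theorem~\ref{thm:sublevels} for $m=2$]
  Again, let $j=1$. The alphabet now consists of two letters $\lambda$ and $\hat\lambda$ for each label $\lambda$, a letter $o$, and three separators $\#$, $\diamond$ and $\$$. An \emph{occurrence} of $c=(q,v_1,\dots,v_\ell)$ is a tuple $\bar y$ such that $y_h$ carries $\lambda_h=(q,h)$ for all $h$, and,
  \begin{itemize}
    \item for $h<\ell$, we have $y_h<y_\ell$ and the separators between $y_h$ and $y_\ell$ spell $w_h=\#^{v_h}\diamond\#^{v_\ell}$,
    \item for $h<\ell$, there is no $\hat\lambda_h$ between $y_h$ and the next separator,
    \item there is no $\hat\lambda_\ell$ between $y_\ell$ and the previous separator.
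  \end{itemize}
  For fixed $c$, this is a formula of $\B(*)$. This is clear for the first condition. Given the first one, the second says that $\hat\lambda_hw_h$ is not a subword of the factor between $y_h$ and $y_\ell$. The third says that $w_1\hat\lambda_\ell$ is not a subword of the factor between $y_1$ and $y_\ell$.

  The \emph{center} of an occurrence is the letter $\diamond$ between $y_1$ and $y_\ell$. A \emph{fault} is an occurrence of a non-accepting configuration such that no occurrence of its successor has the same center. This is first-order definable, since each counter changes by at most one in a step. Let $L_i$ be the regular language of all words in which $c_0$ occurs and which have no fault of phase $i$. If $\Ms$ rejects $n$, the phase of the last configuration of the run that occurs in a word separates $L_0$ from $L_1$, as before. This separator belongs to $\B(\ell,*)$.

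  Assume that $\Ms$ accepts $n$, with run $c_0,\dots,c_T$ and largest counter value $D$. Fix $\eta$ and $r$, and write $u\approx v$ when $u\leq_{\exists^r}v$ and $v\leq_{\exists^r}u$. For a label $\lambda=(q,h)$, let $O=(o^\kappa)^N$, $\alpha=O\lambda^\kappa O$ and $\hat\alpha=O\hat\lambda^\kappa O$. We define
  \[
    g^0[\lambda]=(\alpha\hat\alpha)^N\qquad\text{and}\qquad g^1[\lambda]=(\alpha\hat\alpha)^N\alpha
  \]
  when $h<\ell$, and take the mirror images when $h=\ell$. By Lemma~\ref{lem:absorb}, we have $O\leq_{\exists^r}\alpha$ and $O\leq_{\exists^r}\hat\alpha$. For $h<\ell$, this yields
  \[
    g^0\equiv g^0O\leq_{\exists^r}g^1\equiv g^1O\leq_{\exists^r}(\alpha\hat\alpha)^{N+1}\equiv g^0 .
  \]
  The case $h=\ell$ is symmetric. Hence, $g^0[\lambda]\approx g^1[\lambda]$ for all $\lambda$.

  Given a set $S$ of items, let $C_v$ be the product, over the labels $\lambda=(q,h)$ with $h<\ell$, of $g^1[\lambda]$ if $(\lambda,v)\in S$ and of $g^0[\lambda]$ otherwise. Let $C'_v$ be the analogous product for $h=\ell$. We let
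  \[
    u(S)=(C_D\,\#\cdots\#\,C_0\diamond C'_0\,\#\cdots\#\,C'_D\,\$)^\kappa .
  \]
  The configurations that occur around each letter $\diamond$ of $u(S)$ are exactly those contained in $S$. We define tiles, touched items, harmless sets and the absorbing word $H$ as in the proof of Proposition~\ref{prop:repair}. This time, unpebbled gadgets may be switched in both directions without leaving a $\approx$-class. In particular, all nonempty unpebbled products of tiles are $\approx$-equivalent, as each of them is equivalent to $u(\emptyset)^N$.

  Let $X_i$ consist of the harmless tiles and, for each $t<T$, of $[c_t\cup c_{t+1}]$ if $c_t$ has phase $i$ and of $[c_t]$ otherwise. Let $Y_i$ be absorbing for $X_i$ and contain all its tiles. We define $F_i=HY_i^{\ell+1}H$. Then $F_i\in L_i$ and $F_i\equiv HY_iH$.

  Place $\ell$ pebbles in $F_0$. We build a pebbled word $F^\circ\approx F_0$ such that $F^\circ\equiv F_1$ when the pebbles are ignored. Assume first that the touched items form a harmless set in every tile. We replace an unpebbled copy of $Y_0$ by $HY_1H$, and shrink each tile of the other copies to its touched items. This gives $F^\circ=HwHY_1Hw'H\equiv HY_1H$, as $w$ and $w'$ are products of harmless tiles.

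  Otherwise, all pebbles lie in one tile outside the two copies of $H$, and they touch the $\ell$ items of some $c_t$ with $t<T$. We replace this tile by a tile $[S]\in X_1$ with $c_t\subseteq S$, which changes no pebbled gadget. We replace everything on its left by $HY_1$, and everything on its right by $Y_1H$. This gives $F^\circ=HY_1[S]Y_1H\equiv HY_1H$.

  In both cases, the pebbles can be transferred from $F^\circ$ to $F_1$. The same argument applies with $F_0$ and $F_1$ exchanged. Hence, any given sentence of $\Bx(\ell,*)$ has the same truth value on $F_0$ and $F_1$, for suitable $\eta$ and $r$. It cannot separate $L_0$ from $L_1$, and we conclude with~\eqref{eq:insep}.
\end{proof}

\section{Conclusion}\label{sec:conc}

The decidability of dot-depth does not extend to the full classification of sentences by their quantifier prefix. Membership is undecidable for prefix classes with five blocks, and separation is undecidable for the sublevels of level two. Neither result depends on the presence of the successor or of group predicates.

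We have not classified all patterns. Our reduction for membership needs two adjacent bounded blocks, and the inner one needs two variables in order to hold two counters. It says nothing about prefix classes with a single bounded block. Likewise, we leave open separation for $\B(1,*^{m-1})$ and membership for $\B(\ell,*^{m-1})$. In view of Theorem~\ref{thm:sublevels}, an algorithm for the last problem would yield classical varieties with decidable membership and undecidable separation.

\begin{thebibliography}{99}

\bibitem{AS03} K.~Auinger and B.~Steinberg. On the extension problem for partial permutations. \emph{Proc. Amer. Math. Soc.}, 131, 2003.

\bibitem{BS89} F.~Blanchet-Sadri. Games, equations and the dot-depth hierarchy. \emph{Comput. Math. Appl.}, 18, 1989.

\bibitem{BS90} F.~Blanchet-Sadri. On dot-depth two. \emph{RAIRO Inform. Th\'eor. Appl.}, 24(6):521--529, 1990.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

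\bibitem{BK78} J.~A. Brzozowski and R.~Knast. The dot-depth hierarchy of star-free languages is infinite. \emph{J. Comput. System Sci.}, 16, 1978.

\bibitem{CB71} R.~S. Cohen and J.~A. Brzozowski. Dot-depth of star-free events. \emph{J. Comput. System Sci.}, 5, 1971.

\bibitem{AllLevels} \emph{Every level of the dot-depth hierarchy is decidable}. Preprint, arXiv:2612.46894.

\bibitem{Knast83} R.~Knast. A semigroup characterization of dot-depth one languages. \emph{RAIRO Inform. Th\'eor.}, 17, 1983.

\bibitem{Kuperberg} D.~Kuperberg. Positive first-order logic on words and graphs. arXiv:2201.11619, 2022.

\bibitem{Minsky67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Pin84} J.-\'E. Pin. Hi\'erarchies de concat\'enation. \emph{RAIRO Inform. Th\'eor.}, 18, 1984.

\bibitem{PW97} J.-\'E. Pin and P.~Weil. Polynomial closure and unambiguous product. \emph{Theory Comput. Syst.}, 30, 1997.

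\bibitem{PZgeneric} T.~Place and M.~Zeitoun. Generic results for concatenation hierarchies. \emph{Theory Comput. Syst.}, 63, 2019.

\bibitem{PZhigher} T.~Place and M.~Zeitoun. Going higher in first-order quantifier alternation hierarchies on words. \emph{J. ACM}, 66, 2019.

\bibitem{PZgroup} T.~Place and M.~Zeitoun. Characterizing level one in group-based concatenation hierarchies. arXiv preprint, January 2022.

\bibitem{PZbpol} T.~Place and M.~Zeitoun. A generic characterization of Boolean polynomial closure and application to the dot-depth hierarchy. arXiv:2612.08408, 2026.

\bibitem{Rosen05} E.~Rosen. On the first-order prefix hierarchy. \emph{Notre Dame J. Formal Logic}, 46(2):147--164, 2005.

\bibitem{Simon75} I.~Simon. Piecewise testable events. In \emph{Automata Theory and Formal Languages}, LNCS 33. Springer, 1975.

\bibitem{Straubing81} H.~Straubing. A generalization of the Sch\"utzenberger product of finite monoids. \emph{Theoret. Comput. Sci.}, 13, 1981.

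\bibitem{Thomas82} W.~Thomas. Classifying regular events in symbolic logic. \emph{J. Comput. System Sci.}, 25, 1982.

\bibitem{Thomas84} W.~Thomas. An application of the Ehrenfeucht--Fra\"iss\'e game in formal language theory. \emph{M\'em. Soc. Math. France}, 16, 1984.

\end{thebibliography}

\end{document}
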